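\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lo}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\TLN}{\mathcal{T}_{\mathsf{LN}}}
\newcommand{\Tsep}{\mathcal{T}_{\mathsf{sep}}}
\DeclareMathOperator{\Mod}{Mod}
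\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\begin{document}

\title{Self-numbered models and the duality between countable Borel equivalence relations and $\Lo$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Banerjee and Chen that countable Borel equivalence relations are dual to the $\Lo$ theories which define a countable separating family of sets and a countable family of functions covering all pairs.
Such functions number the elements of a model, starting from any base point.
The models which already carry this numbering form a Borel set, and isomorphism on that set is the required equivalence relation.
The only substantial result used to prove the duality is the Lusin--Novikov theorem.
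The same construction gives the duality for locally countable Borel groupoids, without simplicial nerves.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the relationship between Borel combinatorics and definability in countable structures.
By a \defn{countable Borel equivalence relation (CBER)} we mean a pair $(X,E)$, where $X$ is a standard Borel space and $E \subseteq X^2$ is a Borel equivalence relation with countable classes; a general reference is \cite{Kcber}.
Banerjee and Chen \cite{BC} proved that CBERs can be identified with certain theories in the infinitary logic $\Lo$.
Our purpose is to give a direct proof of their theorem.

\subsection{Structurings and interpretations}

Many properties of a CBER, such as hyperfiniteness and treeability, assert the existence of a \defn{$\T$-structuring} for some theory $\T$, that is, a Borel choice of a model of $\T$ on each class.
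The syntactic counterpart is an \defn{interpretation} $\T \to \T'$, a list of formulas defining a model of $\T$ on the universe of each model of $\T'$.
Two theories play a special role.
They have unary relations $U_n$ and unary functions $f_n$ respectively, for $n \in \NN$, and the axioms
\[
\Tsep :\ \forall v, w\, \Bigl( \bigwedge_n (U_n(v) \leftrightarrow U_n(w)) \to v = w \Bigr),
\qquad
\TLN :\ \forall v, w\, \bigvee_n (f_n(v) = w).
\]
A \defn{class-bijective homomorphism} between CBERs is a Borel map taking each class bijectively onto a class.
The \defn{Scott theory} $\T_E$ of a CBER $E$ is the theory whose models are sets equipped with a bijection onto an $E$-class.
Throughout, all structures are nonempty.

\begin{theorem}[Banerjee--Chen; see Theorem~\ref{thm:main}]
\label{intro:main}
The assignment $E \mapsto \T_E$ is a dual equivalence from the category of CBERs and class-bijective homomorphisms to the category of countable $\Lo$ theories interpreting $\TLN \sqcup \Tsep$ and interpretations between them.
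For every countable theory $\T$, there is a natural bijection between interpretations $\T \to \T_E$ and $\T$-structurings of $E$.
\end{theorem}

The full statement \cite[Theorem~3.26]{BC} also describes these theories in terms of types, the logic action, and categoricity; we prove this as Theorem~\ref{thm:char}.
The duality reduces Borel construction problems on CBERs to definability problems in countable structures \cite[\S3.4]{BC}.
See \cite{CTT} for a recent use of this point of view, and \cite{Wol} for an analogue for countable groups.

Scott theories, their universal property, and the full faithfulness of $E \mapsto \T_E$ go back to Chen and Kechris \cite[\S4.2, Appendix~B]{CK}.
The hard part of Theorem~\ref{intro:main} is to recover a CBER from a theory $\T$.
Banerjee and Chen build it on the space of $1$-types of $\T$, viewed as a quotient of the space of pointed models.
They use the theory of smooth Polish group actions to see that this quotient is standard Borel, and a theorem of Becker and Kechris \cite[7.1.4]{BK} to see that the relation on it is Borel.
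They then obtain the bi-interpretation from the Lopez-Escobar theorem, through a general correspondence between interpretations, maps of type spaces, and equivariant Borel maps.

\subsection{Self-numbered models}

Our proof takes no quotient.
Suppose $\T$ defines functions $f_n$ as in $\TLN$, with $f_0$ the identity.
From a base point $a$ of a model, we may give each element $b$ the number
\[
\ell_a(b) := \min \{ n \mid f_n(a) = b \}.
\]
Call a model \defn{self-numbered} if its universe is a set of natural numbers containing $0$, and each element is its own number as seen from $0$.
This condition is expressed by formulas, so the self-numbered models form a Borel set $X$.
Isomorphism on $X$ is a CBER $E$, because the copies of $x \in X$ in $X$ are obtained by renumbering $x$ from each of its elements.
If models of $\T$ are rigid, then renumbering maps each model bijectively onto an $E$-class, and this map is the bi-interpretation $\T \cong \T_E$.

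The argument occupies Section~\ref{sec:numbered}.
Together with the two elementary inductions of Lemma~\ref{lem:dict} and the basic facts on Scott theories, which we reprove, it derives Theorem~\ref{intro:main} from the Lusin--Novikov theorem alone.
No result of \cite{BC} or \cite{CK} is assumed.
Further classical theorems of model theory enter only in Section~\ref{sec:char}, to translate the three additional characterizations.

Several ingredients have precedents.
That a base point and the $f_n$ enumerate a model is observed in \cite[\S4.3]{BC}, and it underlies the quantifier elimination in \cite[Proposition~3.25]{BC}.
Coding a pointed structure through a covering family of functions is familiar from the universal structurable CBERs of Kechris--Solecki--Todorcevic \cite{KST} and Miller; see \cite[\S4]{CK}.
A remark in \cite[\S5.4]{BC} restricts the groupoid of models to an abstract countable complete section, to obtain a bi-interpretation involving imaginaries.
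What we add is the choice of the explicit section $X$, from which Borelness and both one-sorted interpretations can be read off.

\subsection{Groupoids}

If models are not rigid, we keep track of the isomorphisms between members of $X$, rather than only their existence.
This gives the second duality of \cite{BC}, which is proved there by recognizing the type spaces as the simplicial nerve of a groupoid.

\begin{theorem}[Banerjee--Chen; see Theorem~\ref{thm:gpd}]
Locally countable Borel groupoids and their fibrations are dually equivalent to countable $\Lo$ theories interpreting $\TLN$, via $G \mapsto \T_G$.
Interpretations $\T \to \T_G$ correspond naturally to $\T$-structurings of $G$.
\end{theorem}

\section{Preliminaries}

\subsection{Theories and interpretations}

Languages are countable and relational; nullary symbols are allowed, and function symbols stand for their graphs.
Formulas are in $\Lo$ and have finitely many free variables.
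Theories are countable, and structures are countable and nonempty.
The last convention is the hypothesis ``no empty models'' of \cite[Theorem~3.26]{BC}.
It costs nothing in the statements about an arbitrary $\T$, since empty models of $\T$ affect neither its structurings nor its interpretations in a Scott theory.

For an injection $g$ defined on the universe $M$ of a structure $\M$, we write $g \cdot \M$ for the structure on $g(M)$ which makes $g$ an isomorphism.
A structure is \defn{rigid} if it has no nontrivial automorphism.

\begin{definition}
An \defn{interpretation} $\alpha : \T \to \T'$ assigns to each $k$-ary symbol $R$ of $\T$ a formula $\alpha(R)(v_0,\dots,v_{k-1})$ in the language of $\T'$, so that in each $\M \models \T'$ these formulas define a model $\alpha^*\M$ of $\T$ with universe $M$.
We identify $\alpha$ and $\beta$ when $\alpha^* = \beta^*$; by the completeness theorem, this is provable equivalence.
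Interpretations compose by substitution, with $(\beta \circ \alpha)^* = \alpha^*\beta^*$.
An invertible interpretation is a \defn{bi-interpretation}, and we write $\T \cong \T'$ if there is one.
Interpreting the disjoint union $\TLN \sqcup \Tsep$ means interpreting both theories.
\end{definition}

\begin{remark}
\label{rmk:inverse}
Clearly $\alpha^*(g \cdot \M) = g \cdot \alpha^*\M$.
It follows that $\alpha : \T \to \T'$ and $\beta : \T' \to \T$ are inverse provided that $\beta^*\alpha^* = \id$ and every model of $\T$ is isomorphic to some $\alpha^*\M$.
Indeed, every model of $\T$ is then equal to some $\alpha^*\M$, and $\alpha^*\beta^*\alpha^*\M = \alpha^*\M$.
\end{remark}

\subsection{Borel sets and formulas}

\begin{theorem}[{Lusin--Novikov; see \cite[18.10]{Kcdst}}]
\label{thm:LN}
Let $Z, W$ be standard Borel, and let $P \subseteq Z \times W$ be a Borel set whose sections $P_z$ are countable.
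Then the projection of $P$ to $Z$ is Borel, and $P$ is a countable union of graphs of Borel functions defined on Borel subsets of $Z$.
\end{theorem}

Let $Z, W$ be standard Borel, and let $(\M_z)_{z \in Z}$ be a family of structures whose universes $M_z$ are subsets of $W$.
For a formula $\phi(v_0,\dots,v_{k-1})$, put
\[
\widetilde\phi := \{ (z, \vec a) \in Z \times W^k \mid \vec a \in M_z^k \text{ and } \M_z \models \phi(\vec a) \}.
\]
The family is \defn{Borel} if $\widetilde R$ is Borel for every relation symbol $R$, including equality.

\begin{lemma}
\label{lem:dict}
\begin{enumerate}[label=(\alph*)]
\item In a Borel family of structures, $\widetilde\phi$ is Borel for every formula $\phi$.
\item Let $(\theta_i(\vec v))_{i \in I}$ be countably many formulas, and let $B \subseteq 2^I$ be Borel.
Then some formula expresses that the sequence of truth values $(\theta_i(\vec v))_{i \in I}$ belongs to $B$.
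\end{enumerate}
\end{lemma}
\begin{proof}
(a) Induct on $\phi$.
Connectives give countable Boolean operations inside the Borel set $\{(z,\vec a) \mid \vec a \in M_z^k\}$.
An existential quantifier gives a projection with countable sections, to which Theorem~\ref{thm:LN} applies.

(b) The sets $B$ with this property form a $\sigma$-algebra containing each $\{p \mid p_i = 1\}$.
\end{proof}

\section{The duality for CBERs}

\subsection{Scott theories}
\label{sec:scott}

The results of this subsection are from \cite{CK}, in the form given in \cite[\S3.2]{BC}.

Let $(X,E)$ be a CBER.
A \defn{$\T$-structuring} of $E$ is a family $\N = (\N_C)_{C \in X/E}$, where $\N_C$ is a model of $\T$ with universe $C$, such that $(\N_{[x]_E})_{x \in X}$ is a Borel family.
By Lemma~\ref{lem:dict}(a), applying an interpretation classwise turns structurings into structurings.

\begin{definition}
\label{def:scott}
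Realize $X$ as a Borel subset of $2^I$, with $I$ countably infinite.
A structure for unary relations $(U_i)_{i \in I}$ is the same as a pair $(Y,u)$ with $u : Y \to 2^I$.
By Lemma~\ref{lem:dict}(b), any Borel condition on $(u(v_0),\dots,u(v_{k-1}))$ is a formula in this language.
By Theorem~\ref{thm:LN}, there are Borel maps $s_n : X \to X$ with $[x]_E = \{s_n(x) \mid n \in \NN\}$ (extend the partial maps by the identity).
The \defn{Scott theory} $\T_E$ has the axioms
\[
\forall v, w\, (u(v) = u(w) \to v = w), \qquad
\forall v, w\, ((u(v),u(w)) \in E), \qquad
\forall v \bigwedge_n \exists w\, (u(w) = s_n(u(v))).
\]
Thus $(Y,u) \models \T_E$ iff $u$ is a bijection of $Y$ onto an $E$-class, which is the defining property of $\T_E$ in \cite{BC}.
The models $(C,\id_C)$, for $C \in X/E$, form the \defn{tautological structuring} $\HH_E$.
\end{definition}

Note that $\T_E$ interprets $\Tsep$ via the $U_i$, and $\TLN$ via $f_n := u^{-1} \circ s_n \circ u$.

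\begin{proposition}
\label{prop:univ}
The map $\alpha \mapsto \alpha^*\HH_E$ is a bijection from interpretations $\T \to \T_E$ to $\T$-structurings of $E$.
The interpretation corresponding to $\N$ satisfies
\begin{equation}
\label{eq:univ}
\alpha^*(Y,u) = u^{-1} \cdot \N_{u(Y)}.
\end{equation}
\end{proposition}
\begin{proof}
Since $u$ is an isomorphism from $(Y,u)$ to $(u(Y),\id)$, every $\alpha$ satisfies \eqref{eq:univ} with $\N = \alpha^*\HH_E$.
So the map is injective.
Conversely, given $\N$ with its Borel sets $\widetilde R \subseteq X^{k+1}$, the formulas
\[
\alpha(R)(v_0,\dots,v_{k-1}) := \exists w\, \bigl( (u(w),u(v_0),\dots,u(v_{k-1})) \in \widetilde R \bigr)
\]
define the right side of \eqref{eq:univ}.
Hence they form an interpretation with $\alpha^*\HH_E = \N$.
\end{proof}

\begin{corollary}
\label{cor:ff}
The assignment $E \mapsto \T_E$ is a full and faithful contravariant functor, and the bijection of Proposition~\ref{prop:univ} is natural in $E$ and $\T$.
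\end{corollary}
\begin{proof}
Let $(X,E)$ and $(X',F)$ be CBERs.
Choosing a model of $\T_F$ on each $E$-class amounts to choosing a map $f : X \to X'$ which takes classes bijectively onto classes.
For this choice, $\widetilde U_i = \{(x,y) \in E \mid f(y)_i = 1\}$, so it is a structuring iff $f$ is Borel.
By Proposition~\ref{prop:univ}, class-bijective homomorphisms $f : E \to F$ are therefore in bijection with interpretations $\T_f : \T_F \to \T_E$, where
\[
\T_f^*(Y,u) = (Y, f \circ u).
\]
This formula respects identities and composition.
If $\alpha : \T \to \T_F$ corresponds to $\N$, then $\T_f \circ \alpha$ corresponds to the pullback structuring $C \mapsto \alpha^*(C, f|C) = (f|C)^{-1} \cdot \N_{f(C)}$.
For $\beta : \T' \to \T$, the composite $\alpha \circ \beta$ corresponds to $\beta^*\N$.
This is naturality.
\end{proof}

In particular, up to bi-interpretability $\T_E$ does not depend on the choices in Definition~\ref{def:scott}.

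\subsection{Self-numbered models}
\label{sec:numbered}

Fix a theory $\T$, in a language $\LL$, together with an interpretation of $\TLN$.
Thus its models carry uniformly definable functions $f_n$ covering all pairs.
After adding one more function, we may assume $f_0 = \id$.
For $\M \models \T$ and $a \in M$, put
\[
\ell_a(b) = \ell^\M_a(b) := \min\{ n \mid f_n(a) = b \},
\qquad
u_\M(a) := \ell_a \cdot \M.
\]
Here $\ell_a : M \to \NN$ is injective and sends $a$ to $0$, so $u_\M(a)$ is a copy of $\M$ on a subset of $\NN$.
For each $n$, ``$\ell_v(w) = n$'' is the formula $f_n(v) = w \wedge \bigwedge_{m<n} f_m(v) \ne w$.
In particular, it is preserved by isomorphisms.

Let $I$ be the set of expressions $R(n_0,\dots,n_{k-1})$ with $R \in \LL \cup \{=\}$ and $n_j \in \NN$.
We identify a structure $x$ on a subset of $\NN$ with the set of expressions true in it, and we write $n \in x$ when $n$ lies in its universe, that is, when the expression $n = n$ is true in it.
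These structures form a Borel subset of $2^I$, and a Borel family indexed by that subset.

\begin{definition}
Such a structure $x$ is \defn{self-numbered} if $x \models \T$, $0 \in x$, and $\ell^x_0(n) = n$ for all $n \in x$.
Let $X \subseteq 2^I$ be the set of self-numbered structures.
It is Borel by Lemma~\ref{lem:dict}(a).
\end{definition}

\begin{lemma}
\label{lem:normal}
\begin{enumerate}[label=(\alph*)]
\item For $\M \models \T$ and $a \in M$, there is exactly one isomorphism from $\M$ to a member of $X$ which sends $a$ to $0$, namely $\ell_a : \M \cong u_\M(a)$.
\item There are formulas $(\theta_i(v))_{i \in I}$ which define the coordinates of $u_\M : M \to 2^I$ in every $\M \models \T$.
Consequently, for each $n$ the map $x \mapsto u_x(n)$ is Borel on $\{x \in X \mid n \in x\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $g : M \to \NN$ be any injection with $g(a) = 0$, and let $x = g \cdot \M$.
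Since isomorphisms preserve the numbering, $\ell^x_0 \circ g = \ell_a$.
Hence $x$ is self-numbered iff $g = \ell_a$.

(b) For $i = R(n_0,\dots,n_{k-1})$, take $\theta_i(v) := \exists \vec w\, \bigl( R(\vec w) \wedge \bigwedge_{j<k} \ell_v(w_j) = n_j \bigr)$.
The last claim follows from Lemma~\ref{lem:dict}(a).
\end{proof}

\begin{proposition}
\label{prop:core}
The isomorphism relation $E$ on $X$ is a CBER.
If every model of $\T$ is rigid, then $\T \cong \T_E$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:normal}(a), the image of $u_\M$ is $\{x \in X \mid x \cong \M\}$, which is an $E$-class.
Taking $\M \in X$ shows that $E$ is the union of the graphs of the Borel partial maps $x \mapsto u_x(n)$.
So $E$ is a CBER.

Now assume rigidity.
If $u_\M(a) = u_\M(b)$, then $\ell_b^{-1} \circ \ell_a$ is an automorphism sending $a$ to $b$, so $a = b$.
Thus $u_\M$ is a bijection onto an $E$-class, and the $\theta_i$ form an interpretation
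\[
\alpha : \T_E \to \T, \qquad \alpha^*\M = (M, u_\M).
\]

For an $E$-class $C$, choose $\M \models \T$ with $u_\M(M) = C$ and put $\N_C := u_\M \cdot \M$.
The choice does not matter: any two choices are related by an isomorphism $g : \M \cong \M'$, and $u_{\M'} \circ g = u_\M$.
Using $\M = x$ for the class of $x$, we get
\[
\widetilde R = \bigcup_{\vec n \in \NN^k} \bigl\{ (x, u_x(n_0),\dots,u_x(n_{k-1})) \bigm| x \in X,\ \vec n \in R^x \bigr\},
\]
which is Borel.
So $\N$ is a $\T$-structuring of $E$.
Let $\beta : \T \to \T_E$ be the corresponding interpretation.
By \eqref{eq:univ},
\[
\beta^*\alpha^*\M = u_\M^{-1} \cdot (u_\M \cdot \M) = \M.
\]
Finally, a model of $\T_E$ with image $[x]_E$ is isomorphic to $\alpha^*x$.
So $\alpha$ and $\beta$ are inverse by Remark~\ref{rmk:inverse}.
\end{proof}

\begin{theorem}
\label{thm:main}
A theory is bi-interpretable with the Scott theory of a CBER iff it interprets $\TLN \sqcup \Tsep$.
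Hence $E \mapsto \T_E$ is a dual equivalence of categories as in Theorem~\ref{intro:main}, and interpretations $\T \to \T_E$ correspond naturally to $\T$-structurings of $E$.
\end{theorem}
\begin{proof}
We noted that $\T_E$ interprets $\TLN \sqcup \Tsep$.
Conversely, if $\T$ interprets $\Tsep$ then its models are rigid, since automorphisms preserve each of the separating sets.
So Proposition~\ref{prop:core} applies.
The rest is Proposition~\ref{prop:univ} and Corollary~\ref{cor:ff}.
\end{proof}

\subsection{Types, smoothness and categoricity}
\label{sec:char}

We now recover the other characterizations in \cite[Theorem~3.26]{BC}.
The \defn{type} $\tp(\M,\vec a)$ is the set of all formulas true of $\vec a$ in $\M$.
Let $\St_n(\T)$ be the set of types of $n$-tuples in models of $\T$, with the $\sigma$-algebra of sets $\{p \mid \phi \in p\}$.
Let $\partial_1 : \St_1(\T) \to \St_0(\T)$ restrict a type to its sentences; it is onto, as models are nonempty.
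For a countable set $Y$, the group $\Sym(Y)$ acts on the standard Borel space $\Mod_Y(\T)$ of models on $Y$, and on the space $\Mod_Y(\T) \times Y$ of pointed models.
An action is \defn{smooth} if countably many invariant Borel sets separate its orbits.
For a set $\F$ of formulas in one variable, $(\M,a)$ is \defn{$\F$-categorical} if every pointed structure satisfying $\F \cap \tp(\M,a)$ is isomorphic to it.

We use three classical theorems, each stated for pointed structures.
\begin{itemize}
\item (Scott \cite{Scott}) Pointed structures with the same type are isomorphic.
\item (Lopez-Escobar \cite{LE}; see \cite[16.8]{Kcdst}) Every invariant Borel subset of $\Mod_Y(\T) \times Y$ is defined in that space by a formula.
\item (Omitting types; see \cite[Ch.~11]{Keisler}) Let $\A$ be a countable fragment of $\Lo$, and $p(w) \subseteq \A$.
Suppose $p$ is realized in every pointed structure satisfying $\A \cap \tp(\M,a)$.
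Then for some $\phi(v,w) \in \A$, the set $\{b \mid \M \models \phi(a,b)\}$ is nonempty and consists of realizations of $p$.
\end{itemize}
The use of categoricity in a countable fragment below is in the spirit of Hjorth--Kechris \cite[4.3]{HK}.

\begin{theorem}
\label{thm:char}
The following are equivalent for a theory $\T$.
\begin{enumerate}[label=(\roman*)]
\item $\St_1(\T)$ is standard Borel, and distinct elements of a model have distinct types.
\item For each countable $Y$, the action of $\Sym(Y)$ is free on $\Mod_Y(\T)$ and smooth on $\Mod_Y(\T) \times Y$.
\item Models of $\T$ are rigid, and for some countable $\F$, all pointed models are $\F$-categorical.
\item $\T$ interprets $\TLN \sqcup \Tsep$.
\item $\T \cong \T_E$ for a CBER $E$.
\end{enumerate}
In that case, $E$ is Borel isomorphic to the equivalence relation $\ker(\partial_1)$ on $\St_1(\T)$.
\end{theorem}
\begin{proof}
(iv)$\Rightarrow$(v) is Theorem~\ref{thm:main}.

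(v)$\Rightarrow$(i) and the last claim:
A bi-interpretation identifies the type spaces, so assume $\T = \T_E$.
Let $t(x)$ be the type of $x$ in $([x]_E,\id)$.
The type of $a$ in a model $(Y,u)$ is $t(u(a))$, so $t : X \to \St_1(\T)$ is onto.
It is Borel by Lemma~\ref{lem:dict}(a).
For Borel $B \subseteq X$, we have $x \in B$ iff $t(x)$ contains ``$u(v) \in B$''.
So $t$ is a Borel isomorphism, and (i) follows.
The sentence ``$\exists v\, (u(v) = x)$'' holds exactly in the copies of $([x]_E,\id)$, so $t$ carries $E$ to $\ker(\partial_1)$.

(i)$\Rightarrow$(ii):
Automorphisms preserve types, so models are rigid, which is freeness.
Countably many formulas separate the points of $\St_1(\T)$.
They define invariant Borel sets, which separate orbits by Scott's theorem.

(ii)$\Rightarrow$(iii):
For each $Y = 1,2,\dots,\NN$, the Lopez-Escobar theorem gives countably many formulas separating the orbits in $\Mod_Y(\T) \times Y$.
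Let $\F$ consist of all these, their negations, the axioms of $\T$, and sentences specifying each countable cardinality.

(iii)$\Rightarrow$(iv):
For $b$ in a model $\M$, let $p_b := \F \cap \tp(\M,b)$.
If $b' \in M$ realizes $p_b$, then $(\M,b') \cong (\M,b)$, so $b' = b$.
Thus $\F$ gives an interpretation of $\Tsep$.
Next, take a countable fragment $\A \supseteq \F \cup \T$.
For each $\phi(v,w) \in \A$, let $f_\phi(a)$ be the unique solution of $\phi(a,w)$ if there is exactly one, and $a$ otherwise.
These are countably many uniformly definable functions.
Given $a,b \in M$, every pointed structure satisfying $\A \cap \tp(\M,a)$ is isomorphic to $(\M,a)$, hence realizes $p_b$.
By omitting types, some $\phi(a,w)$ defines $\{b\}$, so $f_\phi(a) = b$.
Thus the $f_\phi$ interpret $\TLN$.
\end{proof}

\section{The duality for groupoids}

This section is not needed for the results above.
A \defn{locally countable Borel groupoid} $(X,G)$ has standard Borel spaces $X$ of objects and $G$ of arrows, Borel operations, and countable fibers $G_x := \dom^{-1}(x)$.
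A \defn{fibration} $f : G \to G'$ is a Borel functor which maps each $G_x$ bijectively onto $G'_{f(x)}$.
A \defn{$\T$-structuring} of $G$ is a Borel family $(\N_x)_{x \in X}$ of models of $\T$ on the sets $G_x$, such that for each $g : x \to x'$, the map $h \mapsto hg$ is an isomorphism $\N_{x'} \cong \N_x$.
These notions are as in \cite[\S5]{BC}.

\subsection{Scott theories}

Realize $G$ as a Borel subset of $2^J$, with $J$ countable.
A structure for binary relations indexed by $J$ is a pair $(Y,\gamma)$ with $\gamma : Y^2 \to 2^J$.
The \defn{Scott theory} $\T_G$ asserts that $\gamma$ takes values in $G$ and that, writing $\gamma(a) := \dom \gamma(a,a)$,
\[
\gamma(b,c)\,\gamma(a,b) = \gamma(a,c), \qquad
\gamma(a,-) : Y \to G_{\gamma(a)} \text{ is a bijection}.
\]
Its models are thus the fibrations to $G$ from the indiscrete groupoid $Y^2$, as in \cite{BC}.
To express surjectivity, use Theorem~\ref{thm:LN} to choose Borel $s_n : X \to G$ with $G_x = \{s_n(x) \mid n \in \NN\}$, and write $\forall v \bigwedge_n \exists w\, (\gamma(v,w) = s_n(\gamma(v)))$.
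Lemma~\ref{lem:dict}(b) then makes all the axioms sentences.
The unique witnesses $w$ define functions $f_n(v)$ which interpret $\TLN$.

The models $\HH_x := (G_x, (g,h) \mapsto hg^{-1})$ form a $\T_G$-structuring $\HH_G$ of $G$.
For any model $(Y,\gamma)$ and $a \in Y$, the map $\gamma(a,-)$ is an isomorphism $(Y,\gamma) \cong \HH_{\gamma(a)}$.

\begin{proposition}
\label{prop:gpd}
The map $\alpha \mapsto \alpha^*\HH_G$ is a natural bijection from interpretations $\T \to \T_G$ to $\T$-structurings $\N$ of $G$, with inverse given by
\begin{equation}
\label{eq:gpd}
\alpha^*(Y,\gamma) = \gamma(a,-)^{-1} \cdot \N_{\gamma(a)} \qquad \text{for any } a \in Y.
\end{equation}
The assignment $G \mapsto \T_G$ is a full and faithful contravariant functor.
\end{proposition}
\begin{proof}
By the isomorphism just noted, every $\alpha$ satisfies \eqref{eq:gpd} with $\N = \alpha^*\HH_G$.
Conversely, given $\N$, the right side of \eqref{eq:gpd} is independent of $a$, because $\gamma(a,-)$ is $\gamma(b,-)$ followed by right multiplication by $\gamma(a,b)$.
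It is therefore defined by the formulas
\[
\exists w\, \bigl( (\gamma(w), \gamma(w,v_0),\dots,\gamma(w,v_{k-1})) \in \widetilde R \bigr).
\]
Taking $a = 1_x$ in $\HH_x$ shows that the resulting $\alpha$ has $\alpha^*\HH_x = \N_x$.

Now consider a Borel family $(G_x,\gamma_x)_{x \in X}$, with $\gamma_x$ valued in another groupoid $G'$.
It is invariant under right multiplication iff $\gamma_x(g,h) = f(hg^{-1})$ for a Borel map $f : G \to G'$, necessarily $f(g) = \gamma_{\dom g}(1_{\dom g},g)$.
The axioms of $\T_{G'}$ then say exactly that $f$ preserves composition and maps fibers bijectively onto fibers.
So fibrations $f : G \to G'$ correspond to $\T_{G'}$-structurings of $G$, and hence to interpretations $\T_{G'} \to \T_G$.
By \eqref{eq:gpd}, the interpretation corresponding to $f$ sends $(Y,\gamma)$ to $(Y,f \circ \gamma)$.
Functoriality and naturality follow as in Corollary~\ref{cor:ff}.
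\end{proof}

\subsection{The groupoid of self-numbered models}

\begin{theorem}
\label{thm:gpd}
Every theory $\T$ interpreting $\TLN$ is bi-interpretable with $\T_G$, where $G$ is the locally countable Borel groupoid of isomorphisms between its self-numbered models.
Hence $G \mapsto \T_G$ is a dual equivalence between locally countable Borel groupoids and theories interpreting $\TLN$.
\end{theorem}
\begin{proof}
Let $X$ be as in Section~\ref{sec:numbered}.
By Lemma~\ref{lem:normal}(a), an arrow $g$ with domain $x$ equals $\ell^x_n$ for exactly one $n \in x$, namely $n = g^{-1}(0)$.
So we may identify $G$ with the Borel set $\{(x,n) \in X \times \NN \mid n \in x\}$, and $G_x$ with the universe of $x$.
Computing preimages of $0$ gives
\[
1_x = (x,0), \quad
\cod(x,n) = u_x(n), \quad
(x,n)^{-1} = (u_x(n), \ell^x_n(0)), \quad
(u_x(n), \ell^x_n(k))\,(x,n) = (x,k).
\]
These operations are Borel by Lemmas~\ref{lem:dict}(a) and~\ref{lem:normal}(b).
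The last formula says that right multiplication by $g : x \to x'$ is the isomorphism $g^{-1} : x' \cong x$.
So $\N_x := x$ is a $\T$-structuring of $G$.
Let $\beta : \T \to \T_G$ be the corresponding interpretation.

For $\M \models \T$ and $a,b \in M$, put
\[
\gamma_\M(a,b) := \ell_b \circ \ell_a^{-1} = (u_\M(a), \ell_a(b)) \in G.
\]
The first expression obeys the composition law.
The second shows that $\gamma_\M(a,-)$ is the bijection $\ell_a$ from $M$ onto $G_{u_\M(a)}$.
It also shows that the coordinates of $\gamma_\M$ are uniformly definable, if we realize $G$ in $2^{I \sqcup \NN}$ by coding $n$ as $\{n\}$.
So we have an interpretation $\alpha : \T_G \to \T$ with $\alpha^*\M = (M,\gamma_\M)$.
By \eqref{eq:gpd},
\[
\beta^*\alpha^*\M = \ell_a^{-1} \cdot u_\M(a) = \M.
\]
Every model of $\T_G$ is isomorphic to some $\HH_x$, and $\alpha^*x \cong \HH_{u_x(0)} = \HH_x$.
Remark~\ref{rmk:inverse} now gives $\T \cong \T_G$, and Proposition~\ref{prop:gpd} gives the dual equivalence.
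\end{proof}

\end{document}
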